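\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\kk}{\Bbbk}
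\newcommand{\sst}{\theta\text{-ss}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Hyperpolygons and Kirwan Surjectivity at Singular Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hyperk\"ahler Kirwan map of hyperpolygon spaces with no genericity assumption on the parameters. We prove that it is surjective over the integers whenever the parameters have non-zero sum, and for all parameters in ranks $2$ and $3$. From rank $7$ on, the condition on the sum cannot be dropped. The surjectivity result comes from a theorem for arbitrary quivers, which extends the theorem of McGerty and Nevins to a large class of singular level sets. For these level sets we also compute the equivariant Betti numbers.
\end{abstract}

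\maketitle
\tableofcontents

%==========================================================
\section{Introduction}
%==========================================================

The hyperpolygon space $\CX^r_n(\alpha)$ is the hyperk\"ahler counterpart of the moduli space of $n$ weighted points in $\BP^{r-1}$. It is a hyperk\"ahler quotient of $T^\ast\Hom(\BC^n,\BC^r)$ by $PK$, the quotient of $K=U(r)\times(S^1)^n$ by its diagonal circle. A central value of the hyperk\"ahler moment map is a tuple $\zeta=(\zeta_1,\dots,\zeta_n)$ of vectors in $\BR^3$, and a length vector $\alpha\in\BR^n_{>0}$ corresponds to $\zeta_i=(\alpha_i,0,0)$. Each level set $\CL(\zeta)$, smooth or not, has a Kirwan map
\[
 \kappa_\zeta:H^\ast(BPK)\to H^\ast_{PK}(\CL(\zeta)).
\]
For a generic length vector the target is $H^\ast(\CX^r_n(\alpha))$. In that case Fisher and Rayan \cite{FR} proved that $\kappa_\zeta$ is surjective over $\BQ$, generalizing the rank $2$ theorem of Konno \cite{Konno}. McGerty and Nevins \cite{MN} then proved surjectivity over $\BZ$ for all Nakajima quiver varieties with generic parameter.

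Kirwan's theorem for K\"ahler quotients, stated in equivariant cohomology, holds at singular values as well. We ask whether the same is true here. Call $\zeta$ \emph{balanced} if $\zeta_1+\dots+\zeta_n=0$. A length vector is never balanced.

\begin{theorem}\label{intro-surj}
Suppose that $\zeta$ is not balanced, or that $r\leq3$. Then $\kappa_\zeta$ is surjective over $\BZ$, and $H^\ast_{PK}(\CL(\zeta);\BZ)$ is torsion-free.
\end{theorem}

One would like to remove the hypothesis altogether. Our second result shows that this is impossible.

\begin{theorem}\label{intro-fail}
Let $r\geq7$ and $n\geq12$. For generic balanced $\zeta$, the map $\kappa_\zeta$ is not surjective, even over $\BQ$.
\end{theorem}

For such $r$ and $n$, the unbalanced values therefore form the largest open set on which Kirwan surjectivity holds. The unbalanced case of Theorem \ref{intro-surj} is an instance of the following.

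\begin{theorem}\label{intro-quiver}
Let $Q$ be a finite quiver with vertex set $I$, let $\bd$ be a dimension vector, and put $K=\prod_iU(d_i)$. Suppose that $\zeta\in(\BR^3)^I$ satisfies $\zeta\cdot\bd=0$ and
\begin{equation}\tag{$\ast$}\label{half}
 \zeta\cdot\gamma\neq0\quad\text{for every positive root $\gamma$ with }2\gamma\leq\bd.
\end{equation}
Then $H^\ast(BK;\BZ)\to H^\ast_K(\CL(\zeta);\BZ)$ is surjective, and its target is torsion-free.
\end{theorem}

The usual genericity condition excludes the walls of all roots $\gamma<\bd$. Condition \eqref{half} only excludes those with $\gamma\leq\bd/2$.

Finally, we express the Betti numbers at singular values in terms of the generic ones, which are computed in \cite{FR}. For $S\subseteq[n]=\{1,\dots,n\}$ write $\zeta_S=\sum_{i\in S}\zeta_i$.

\begin{theorem}\label{intro-betti}
If the hyperpolygon parameter $\zeta$ is not balanced, then
\[
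 P^{PK}_t(\CL(\zeta))=\sum\frac{t^{2\beta}}{(1-t^2)^{\ell-1}}\prod_{j=1}^{\ell}P_t(\CX^{r_j}_{n_j}),
 \qquad \beta=r(n-r)-\sum_j r_j(n_j-r_j).
\]
The sum is over unordered partitions of $[n]$ into non-empty sets $S_1,\dots,S_\ell$ such that $r\zeta_{S_j}=r_j\zeta_{[n]}$ for integers $r_j\geq0$, and $n_j=\#S_j$. Here $\CX^0_1$ and $\CX^1_m$ are points, and any other $\CX^s_m$ is empty unless $2\leq s<m$.
\end{theorem}

\begin{remark}
The closest earlier results on singular quiver varieties are due to Davison and Hennecart \cite{DH} and to Schiffmann and Vasserot \cite{SV}. They prove that affinized BPS cohomology, a subspace of the rational Borel--Moore homology of the quotient stack, is tautologically generated. This gives rational Kirwan surjectivity when all semistable points are stable \cite[Corollary 1.3]{DH}. In Theorem \ref{intro-betti}, that subspace accounts only for the term with $\ell=1$. The question for the full equivariant cohomology is the one that Daskalopoulos, Weitsman, Wentworth and Wilkin \cite{DWWW} answered positively for Higgs bundles of rank $2$ and degree $0$.
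\end{remark}

\begin{remark}
We use vanishing cycles on the tripled quiver, with the added loops nilpotent. These groups, and their stratification by Jordan type, come from the theory of cohomological Hall algebras; see Jindal and Negu\c{t} \cite{JN} and \cite{SV}. The numerical form of the stratification is Hua's formula \cite{Hua}. We also borrow dimensional reduction from Davison \cite{Dav}, and approximation by projective morphisms from Davison and Meinhardt \cite{DM}. The theorem of McGerty and Nevins is not used.
\end{remark}

\begin{remark}
We do not determine all the balanced values at which surjectivity fails. In particular, the balanced case remains open in ranks $4$, $5$ and $6$.
\end{remark}

%==========================================================
\section{Quivers and Level Sets}
%==========================================================

\subsection{Moment Maps}

Let $Q$ be a finite quiver with vertex set $I$. Loops and multiple arrows are allowed. Fix Hermitian spaces $V_i$ of dimension $d_i$, and put
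\[
 R=R_\bd=\bigoplus_{i\to j}\Hom(V_i,V_j),\qquad E=R\oplus R^\ast,\qquad G=\prod_iGL(V_i).
\]
Let $\fg$ be the Lie algebra of $G$, and let $K=\prod_iU(V_i)$. A point $v=(x,y)$ of $E$ is a representation of the doubled quiver. The hyperk\"ahler moment map is $\mu=(\mu_r,\mu_c)$, where $\langle\mu_c(x,y),\xi\rangle=\langle y,\xi x\rangle$. We view $\zeta\in(\BR^3)^I$ as a central value and write $\CL(\zeta)=\mu^{-1}(\zeta)$. We always assume that $\zeta\cdot\bd=\sum_id_i\zeta_i$ vanishes, since otherwise $\CL(\zeta)$ is empty. Dimension vectors are compared componentwise.

Let $\theta\in\BR^I$ satisfy $\theta\cdot\bd=0$. Following King \cite{King}, a representation is \emph{$\theta$-semistable} if $\theta\cdot\dim V'\leq0$ for all subrepresentations $V'$. It is \emph{stable} if the inequality is strict for proper non-zero $V'$. We need two known facts.
\begin{enumerate}
\item[(F1)] For $\lambda\in\BC^I$, the semistable locus $\mu_c^{-1}(\lambda)^{\sst}$ has a $K$-equivariant deformation retraction onto $\mu_r^{-1}(\theta)\cap\mu_c^{-1}(\lambda)$. It is given by the gradient flow of $|\mu_r-\theta|^2$, which preserves closed $G$-invariant subsets \cite{HW}.
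\item[(F2)] The dimension vector of a $\theta$-stable representation with $\mu_c=0$ is a positive root \cite{CB,BS}.
\end{enumerate}

\begin{example}\label{ex-star}
Hyperpolygons come from the star quiver. It has a central vertex $0$ carrying $V_0=\BC^r$, and $n$ \emph{legs} of dimension one. A point of $E$ consists of vectors $x_i\in V_0$ and covectors $y_i\in V_0^\ast$. The equation $\mu_c=0$ reads $\sum_ix_iy_i=0$ and $y_ix_i=0$. The parameter at the centre is $\zeta_0=-\zeta_{[n]}/r$. Since $K\cong PK\times S^1$, with $S^1$ acting trivially, Kirwan surjectivity for $K$ is equivalent to Kirwan surjectivity for $PK$.

We write $(s;S)$ for the dimension vector which is $s$ at the centre, $1$ on the legs in $S$, and $0$ elsewhere. We write $i\to j$ if $y_jx_i\neq0$, and call $S\subseteq[n]$ \emph{closed} if no such arrow leaves $S$. The legs of a subrepresentation form a closed set. Conversely, a closed set $S$ together with $\mathrm{span}\{x_i:i\in S\}$ is a subrepresentation. So when $\theta_0=0$, semistability means that $\theta_S\leq0$ for all closed $S$.
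\end{example}

\subsection{Change of Parameter}

Let $D(\zeta)$ be the set of dimension vectors $\ba\leq\bd$ with $\zeta\cdot\ba=0$, and define $D(\theta)$ in the same way. The next lemma is a standard hyperk\"ahler rotation argument.

\begin{lemma}\label{lem-rotate}
If $\theta\in\BR^I$ and $D(\theta)=D(\zeta)$, then $\CL(\zeta)$ is $K$-equivariantly homotopy equivalent to $\mu_c^{-1}(0)^{\sst}$. For every $\zeta$ there is such a $\theta$ in $\BZ^I$.
\end{lemma}
\begin{proof}
Write $\zeta=(\zeta^1,\zeta^2,\zeta^3)$ with $\zeta^a\in\BR^I$. The unit quaternions act on $E$, commute with $K$ and rotate $\mu$. Thus rotating $\zeta$ does not change the $K$-space $\CL(\zeta)$.

A subrepresentation $V'$ of a point of $\mu_c^{-1}(\lambda)$ satisfies $\lambda\cdot\dim V'=0$, by taking traces. If $D(\zeta^2)\cap D(\zeta^3)\subseteq D(\zeta^1)$, the whole fibre of $\mu_c$ determined by $(\zeta^2,\zeta^3)$ is therefore semistable for both $\zeta^1$ and $0$. Then (F1) gives $\CL(\zeta^1,\zeta^2,\zeta^3)\simeq\CL(0,\zeta^2,\zeta^3)$. The same holds with the components permuted.

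After a generic rotation we have $D(\zeta^1)=D(\zeta)$, and hence
\[
 \CL(\zeta)\simeq\CL(\zeta^1,0,0)\simeq\CL(\zeta^1,\theta,0)\simeq\CL(0,\theta,0)
 \cong\CL(\theta,0,0)\simeq\mu_c^{-1}(0)^{\sst}.
\]
For the last claim, take a generic integral point of the rational subspace $D(\zeta)^\perp$.
\end{proof}

An equivariant homotopy equivalence commutes with the maps from $H^\ast(BK)$. So it suffices to study the map
\begin{equation}\label{eqn-kirwan}
 H^\ast(BG)\to H^\ast_G(\mu_c^{-1}(0)^{\sst}).
\end{equation}

\subsection{Nilpotent Orbits and Flags}

Put $Y=\fg\times E$ and $W(\xi,v)=\langle\mu_c(v),\xi\rangle$. We view a point of $Y$ as a representation of the tripled quiver, with an extra loop $\xi_i$ at each vertex. The critical locus of $W$ is
\[
 \Crit W=\{(\xi,v):\mu_c(v)=0,\ \xi v=0\}.
\]

Let $\CN\subseteq\fg$ be the nilpotent cone, and let $\CO=G\cdot e$ be an orbit in it. Its \emph{columns} are the non-zero vectors $\bb_j=\dim(\ker e^j/\ker e^{j-1})$. They satisfy $\bb_1\geq\bb_2\geq\cdots$ and have sum $\bd$. Counting homomorphisms between Jordan blocks shows that the kernel $R^e$ of $e$ on $R$ has dimension $\sum_j\dim R_{\bb_j}$. The quadratic form $W_e=W(e,\cdot)$ on $E$ has radical $\{v:ev=0\}$ and rank $2m$, where
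\[
 m=\dim R-\sum_j\dim R_{\bb_j}.
\]
Its maximal isotropic subspaces have codimension $m$ and contain the radical.

Let $\bc=(\bc_1,\dots,\bc_\ell)$ be a sequence of dimension vectors with sum $\bd$. Define $Z_\bc$ to be the variety of triples $(F,\xi,v)$ such that $F$ is a flag of $I$-graded subspaces with $\dim F_j/F_{j-1}=\bc_j$, $v$ preserves $F$, and $\xi F_j\subseteq F_{j-1}$. It is a vector bundle over a flag variety, and the projection $p_\bc:Z_\bc\to Y$ is proper. Since $W$ is the trace of $\xi\mu_c(v)$, we have $W\circ p_\bc=0$.

\begin{definition}
The sequence $\bc$ is \emph{adapted} to $\CO$ if, at each vertex, the non-zero entries of the $\bc_j$ are those of the $\bb_j$ in some order. It is \emph{tight} if in addition $\sum_j\dim R_{\bc_j}=\sum_j\dim R_{\bb_j}$.
\end{definition}

In particular, every reordering of the columns is tight.

\begin{lemma}\label{lem-flag}
Let $\bc$ be adapted to $\CO$. Then $p_\bc(Z_\bc)\subseteq\overline\CO\times E$. Over $\CO\times E$, the map $p_\bc$ is the inclusion of $G\times^{G_e}\Lambda_\bc$, for a $G_e$-invariant isotropic subspace $\Lambda_\bc\subseteq E$. This subspace is maximal isotropic if $\bc$ is tight. The restriction $H^\ast_G(Z_\bc;\BZ)\to H^\ast(BG_e;\BZ)$ is surjective.
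\end{lemma}
\begin{proof}
The pairs $(F,\xi)$ form the cotangent bundle of the flag variety. In type $A$ this maps onto $\overline\CO$, and the map is an isomorphism over $\CO$ \cite{Hes}. So there is a unique flag $F$ over $e$. The space $\Lambda_\bc$ of representations preserving $F$ is isotropic, of codimension $\dim R-\sum_j\dim R_{\bc_j}$.

For the last claim, fix a vertex and write $V_i=\bigoplus_sM_s\otimes\BC[\tau]/(\tau^s)$, with $e$ acting as $\tau$. The centralizer has Levi factor $\prod_sGL(M_s)$. Discard the steps of $\bc$ which vanish at $i$, and let $\sigma(j)$ be the index of the column placed at step $j$. Then $F_j$ is the sum over $s$ of the kernel of $\tau^{n(j,s)}$ on the $s$th summand, where $n(j,s)=\#\{j'\leq j:\sigma(j')\leq s\}$. Hence
\[
 F_j/F_{j-1}\cong\bigoplus_{s\geq\sigma(j)}M_s
\]
as representations of the Levi factor. By the Whitney formula, the Chern classes of each $M_s$ are integral polynomials in those of the $F_j/F_{j-1}$.
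\end{proof}

%==========================================================
\section{Cohomology}
%==========================================================

In this section the coefficient ring $\kk$ is $\BZ$ or a field, and all functors are derived. We fix $\theta\in\BZ^I$ with $D(\theta)=D(\zeta)$. We denote by $U\subseteq Y$ the open set of $\theta$-semistable representations of the tripled quiver.

\subsection{Vanishing Cycles}

Let $f$ be a regular function on a variety $X$, and let $\mathcal F$ be a constructible complex. We write $\varphi_f\mathcal F$ for the restriction of $\Gamma_{\{\re f\geq0\}}\mathcal F$ to $f^{-1}(0)$, extended by zero. This functor commutes with proper direct image, smooth pullback and Verdier duality \cite{KS,Massey}. It is the identity on complexes supported in $f^{-1}(0)$. If $X$ is smooth, then $\varphi_f\kk$ is supported on the critical locus. We write $\omega_X$ for the dualizing complex.

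The following is Davison's dimensional reduction \cite[Appendix A]{Dav}. We include a proof in order to cover integer coefficients.

\begin{lemma}\label{lem-dr}
Let $\pi:X\to B$ be a vector bundle, and let $f$ be linear on its fibres. Let $X_0$ be the union of the fibres on which $f$ vanishes. Then the natural maps
\[
 \pi_\ast\omega_{X_0}\to\pi_\ast\varphi_f\omega_X,\qquad \pi_!\varphi_f\kk_X\to\pi_!\kk_{X_0}
\]
are isomorphisms.
\end{lemma}
\begin{proof}
Put $X^+=\{\re f\geq0\}$. On conic complexes, $\pi_\ast$ and $\pi_!$ agree with the $\ast$- and $!$-restrictions to the zero section \cite[\S3.7]{KS}. Hence $\pi_\ast\varphi_f\omega_X=\pi_\ast\omega_{X^+}$. A closed half-space has no compactly supported cohomology, so $\pi_!\kk_{X^+}\to\pi_!\kk_{X_0}$ is an isomorphism. Its Verdier dual is the first map.

Let $j$ be the inclusion of $X\setminus X_0$. The first claim says that $\pi_\ast\varphi_fj_\ast\omega=0$. Dually $\pi_!\varphi_fj_!\kk=0$, which is the second claim.
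\end{proof}

For a $G$-invariant locally closed subvariety $\iota:S\hookrightarrow Y$, put
\[
 \sH[S]=H^\ast_G(S,\iota^!\varphi_W\kk_Y).
\]
These are modules over $H^\ast(BG)$. A closed invariant subset $S'\subseteq S$ gives a long exact sequence
\[
 \cdots\to\sH[S']\to\sH[S]\to\sH[S\setminus S']\to\cdots,
\]
compatible with restriction to open sets. We have $\sH[S]=0$ if $S$ misses $\Crit W$. For invariant $C\subseteq\fg$ we abbreviate
\[
 \sH(C)=\sH[C\times E],\qquad \sH^\theta(C)=\sH[(C\times E)\cap U].
\]

\begin{lemma}\label{lem-zero}
Up to a shift of degree, the restriction $\sH(0)\to\sH^\theta(0)$ is the map \eqref{eqn-kirwan}.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem-dr} to $\pi:Y\to E$. The $!$-restriction of $\varphi_W\kk$ to $0\times E$ is $\pi_!\varphi_W\kk=\kk_{\mu_c^{-1}(0)}[-2\dim\fg]$. The cone $\mu_c^{-1}(0)$ is equivariantly contractible.
\end{proof}

Suppose that $Z$ is smooth, that $p:Z\to S$ is proper and equivariant, and that $W\circ p=0$. Applying $\varphi_W$ to the trace map $p_\ast\omega_Z\to\omega_Y$, on an open set in which $S$ is closed, gives a Gysin map
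\[
 p_!:H^\ast_G(Z)\to\sH[S]
\]
of degree $2(\dim Y-\dim Z)$. It is compatible with restriction to open sets and with ordinary Gysin maps between such varieties $Z$. For a $G_e$-invariant isotropic subspace $\Lambda\subseteq E$, let $[\Lambda]\in\sH(\CO)$ be the class $p_!(1)$ of $Z=G\times^{G_e}\Lambda$.

\begin{lemma}\label{lem-orbit}
The group $\sH(\CO)$ is a free $H^\ast(BG_e)$-module of rank one. It is generated by $[\Lambda]$ for any $G_e$-invariant maximal isotropic subspace $\Lambda$. This class has degree $2(\dim G_e+m)$.
\end{lemma}
\begin{proof}
Let $\pi:Y\to\fg\times R$ forget $y$, let $Y_0=\{\xi x=0\}$, and let $\iota$ be the inclusion of $S=\CO\times E$. Consider the natural maps
\[
 \pi_\ast\omega_{Y_0\cap S}\to\pi_\ast\varphi_W\omega_S\to\pi_\ast\iota^!\varphi_W\omega_Y.
\]
The first is an isomorphism by Lemma \ref{lem-dr} over $\CO\times R$. The composite is an isomorphism by Lemma \ref{lem-dr} over $\fg\times R$ and base change. So the second is an isomorphism too. It identifies $\sH(\CO)$ with a shift of $H^\ast_{G_e}(E,\varphi_{W_e}\kk)$, compatibly with Gysin classes.

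By Lemma \ref{lem-dr} again, the non-equivariant group $H^\ast(E,\varphi_{W_e}\kk)$ is free of rank one on the class of $R^e\oplus R^\ast$. By Witt's theorem, the isometries of $W_e$ act transitively on maximal isotropic subspaces. So the class of $\Lambda$ is also a generator. The Leray--Hirsch theorem finishes the proof.
\end{proof}

\subsection{Kirwan Surjectivity}

The first step is to extend classes from $U$ to $Y$, allowing $\xi$ to be any nilpotent element. Over $\BQ$, this kind of statement belongs to the wall-crossing theory of \cite{DM}. The argument below works over $\BZ$.

\begin{proposition}\label{prop-extend}
The restriction $\sH(\CN)\to\sH^\theta(\CN)$ is surjective.
\end{proposition}
\begin{proof}
We may assume that $U\neq\emptyset$. Both $W$ and the condition $\xi\in\CN$ are pulled back from the affine quotient $B=Y/\!/G$. For a smooth variety $X$ over $B$, let $\sK(X)$ be the cohomology of $\varphi_W\kk_X$ with supports in the locus where $\xi$ is nilpotent. These groups have pullbacks along all morphisms over $B$. The trace map gives pushforwards along proper birational ones. Both operations commute with restriction to open sets.

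Let $A=\bigoplus_i\Hom(\BC^N,V_i)$, and let $A^\circ\subseteq A$ consist of the tuples of surjections. Put $Y_N=(Y\times A^\circ)/G$ and $U_N=(U\times A^\circ)/G$. In any fixed degree, and for large $N$, we have $\sH(\CN)=\sK(Y_N)$ and $\sH^\theta(\CN)=\sK(U_N)$.

We enlarge $U_N$ using the smooth models of Engel and Reineke \cite{ER}. View $Y\times A$ as the representation space of a quiver with one more vertex, of dimension one. Give the new vertex the weight $|\bd|=\sum_id_i$, and give the vertex $i$ the weight $(|\bd|+1)\theta_i-1$. For these weights every semistable point is stable. The semistable locus $\widehat U$ consists of the pairs $(u,a)\in U\times A$ such that no proper subrepresentation $V'$ of $u$ with $\theta\cdot\dim V'=0$ contains $\im a$. By \cite{King}, $M=\widehat U/G$ is smooth, and projective over $(Y\times A)/\!/G=B$. It contains $U_N$ as an open subset.

Take the closure of the diagonal copy of $U_N$ in $M\times_BY_N$. Choose a resolution $\widetilde M$ of it which is an isomorphism over $U_N$. Let $\rho_1:\widetilde M\to M$ and $\rho_2:\widetilde M\to Y_N$ be the projections. Then $\rho_2$ is proper and birational. Since the graph of $U_N\to M$ is closed in $M\times_BU_N$, we have $\rho_2^{-1}(U_N)=U_N$.

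Given $w\in\sH^\theta(\CN)$, pull it back along $\widehat U\to U$ to obtain $w'\in\sK(M)$. The class $\rho_{2\ast}\rho_1^\ast w'\in\sK(Y_N)$ restricts to $w$ on $U_N$.
\end{proof}

The second step is to shrink the support from $\CN$ towards $0$.

\begin{definition}
A nilpotent orbit is \emph{negligible} if it has a tight sequence $\bc$ such that $p_\bc(Z_\bc)\cap\Crit W\cap U=\emptyset$.
\end{definition}

For example, an orbit is negligible if it has a tight sequence with $\theta\cdot\bc_1>0$, because $F_1$ then destabilizes every point of $p_\bc(Z_\bc)$.

\begin{proposition}\label{prop-shrink}
Let $C\subseteq\CN$ be closed and invariant, and suppose that every orbit in $\CN\setminus C$ is negligible. Then $\sH(C)\to\sH^\theta(C)$ is surjective.
\end{proposition}
\begin{proof}
For each orbit $\CO\subseteq\CN\setminus C$, choose $\bc$ as in the definition. If $(e,v)$ is critical, then $v$ lies in the radical of $W_e$, and hence in $\Lambda_\bc$. So no critical point over $\CO$ belongs to $U$. It follows that $\sH^\theta(C)\to\sH^\theta(\CN)$ is an isomorphism.

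By Lemmas \ref{lem-flag} and \ref{lem-orbit}, the composite
\[
 H^\ast_G(Z_\bc)\xrightarrow{\ p_{\bc!}\ }\sH(\overline\CO)\longrightarrow\sH(\CO)
\]
is surjective. Remove the orbits of $\CN\setminus C$ one at a time, each being open in what remains. The long exact sequences show that $\sH(\CN)$ is spanned by the image of $\sH(C)$ and the images of the maps $p_{\bc!}$. The latter restrict to zero in $\sH^\theta(\CN)$, since their restrictions factor through $\sH[p_\bc(Z_\bc)\cap U]=0$. Now apply Proposition \ref{prop-extend}.
\end{proof}

We can now prove the theorem for general quivers.

\begin{theorem}\label{main-kirwan}
If \eqref{half} holds, then $H^\ast(BK;\kk)\to H^\ast_K(\CL(\zeta);\kk)$ is surjective.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem-rotate} and \ref{lem-zero} and Proposition \ref{prop-shrink}, it suffices to show that every non-zero nilpotent orbit is negligible. Let its columns be $\bb_1,\dots,\bb_\ell$, where $\ell\geq2$. The numbers $\theta\cdot\bb_j$ have sum zero. If they are not all zero, we reorder the columns so that a positive one comes first.

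Otherwise take $\bc=(\bb_\ell,\dots,\bb_1)$, and suppose that $(F,\xi,v)\in Z_\bc$ maps into $\Crit W\cap U$. Then $\mu_c(v)=0$. Since $\xi F_1=0$, every subrepresentation of $v|_{F_1}$ is invariant under $\xi$. Thus $v|_{F_1}$ is $\theta$-semistable. It has a $\theta$-stable subrepresentation, of some dimension $\gamma$ with $\theta\cdot\gamma=0$. By (F2), $\gamma$ is a positive root. But $2\gamma\leq\bb_1+\bb_\ell\leq\bd$, which contradicts \eqref{half}.
\end{proof}

Surjectivity with coefficients in $\BZ/p$ shows that there is no odd cohomology modulo any prime. The integral groups are finitely generated in each degree, so they are torsion-free. This proves Theorem \ref{intro-quiver}.

For the star quiver, the only root with $2\gamma\leq\bd$ is $(1;\emptyset)$. Condition \eqref{half} then says that $\zeta_0\neq0$, and we obtain the unbalanced case of Theorem \ref{intro-surj}.

\subsection{Ranks Two and Three}

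At a balanced value in rank $3$, semistable points can have non-zero nilpotent endomorphisms. The corresponding orbit is not negligible, and we must compute its contribution.

\begin{theorem}\label{main-low}
For the star quiver with $r\in\{2,3\}$, the map $\kappa_\zeta$ with coefficients in $\kk$ is surjective at every balanced value.
\end{theorem}
\begin{proof}
If $\zeta=0$ the level set is a cone, so assume that $\zeta\neq0$. Then $\theta_0=0$ and $\theta_{[n]}=0$, and some leg $i$ has $\theta_i>0$. The regular nilpotent orbit has the tight sequence
\[
 (1;\{i\}),\ (1;\emptyset),\ \dots,\ (1;\emptyset),\ (1;[n]\setminus\{i\})
\]
of length $r$, and so is negligible. This settles the case $r=2$.

Let $r=3$, let $\CO=G\cdot e$ be the orbit of rank one nilpotents, and put $C=\CO\cup\{0\}$. By Proposition \ref{prop-shrink}, $\sH(C)\to\sH^\theta(C)$ is surjective. The ring $H^\ast(BG_e)$ is polynomial on the first Chern classes of $\im e$, of $\ker e/\im e$, and of the legs. Call the second of these $z$, and call the last ones $t_1,\dots,t_n$. We claim that
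\begin{equation}\label{eqn-minimal}
 \sH^\theta(\CO)=\sH(\CO)\big/(z-t_i:\theta_i\neq0)\,\sH(\CO).
\end{equation}

At a critical point $(e,v)$ we have $ex_i=0$ and $y_ie=0$. So $x_i$ and $y_i$ induce a vector $\bar x_i$ and a covector $\bar y_i$ on the line $\ker e/\im e$, and $y_jx_i=\bar y_j\bar x_i$. The subrepresentations attached to closed sets in Example \ref{ex-star} are killed by $e$, so they detect membership of $U$. It follows that the point lies in $U$ exactly when
\begin{equation}\label{eqn-open}
 x_i\notin\im e\ \text{ for }\theta_i>0,\qquad y_i|_{\ker e}\neq0\ \text{ for }\theta_i<0.
\end{equation}
Indeed, if one of these fails, then $\{i\}$ or its complement is closed and has positive weight. If they all hold, then a closed set containing a positive leg contains every negative leg.

Let $R'\subseteq E$ be the subspace with coordinates $x_i$ for $\theta_i\geq0$ and $y_i$ for $\theta_i<0$. The function $W$ is linear in the other coordinates of $E$, and \eqref{eqn-open} defines an open subset of $\CO\times R'$. Apply Lemma \ref{lem-dr} over $\fg\times R'$, together with base change. This identifies $\sH(\CO)\to\sH^\theta(\CO)$, up to a shift, with restriction in $G_e$-equivariant cohomology from the vector space $(R')^e$ to its open subset \eqref{eqn-open}. That subset is the complement of coordinate hyperplanes whose normal characters are $\pm(z-t_i)$, for $\theta_i\neq0$. These characters are part of a basis, and \eqref{eqn-minimal} follows.

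For $\theta_i>0$ let $\bc=((1;\{i\}),(2;[n]\setminus\{i\}))$, and for $\theta_i<0$ reverse the two terms. In both cases $\bc$ is adapted to $\CO$ and $p_\bc(Z_\bc)$ misses $U$. The space $\Lambda_\bc$ is, respectively,
\[
 \{x_i\in\im e,\ y_je=0\text{ for }j\neq i\}\quad\text{or}\quad
 \{y_i|_{\ker e}=0,\ ex_j=0\text{ for }j\neq i\}.
\]
Relaxing the condition at $i$ to $ex_i=0$, respectively $y_ie=0$, gives a maximal isotropic subspace. It contains $\Lambda_\bc$ as a hyperplane with normal character $\pm(z-t_i)$. So $[\Lambda_\bc]$ is $z-t_i$ times a generator of $\sH(\CO)$. By Lemma \ref{lem-flag} and \eqref{eqn-minimal}, every element of $\ker(\sH(\CO)\to\sH^\theta(\CO))$ therefore lifts to $\ker(\sH(C)\to\sH^\theta(C))$.

The groups $\sH(0)$ and $\sH(\CO)$ are concentrated in even degrees. So the top row of the following diagram is exact:
\[
\begin{array}{ccccccccc}
0&\to&\sH(0)&\to&\sH(C)&\to&\sH(\CO)&\to&0\\
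&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\sH^\theta(0)&\to&\sH^\theta(C)&\to&\sH^\theta(\CO)&\to&0.
\end{array}
\]
The right vertical map is onto by \eqref{eqn-minimal}, so the bottom row is exact as well. The middle map is onto, and its kernel surjects onto the kernel of the right map. By the snake lemma, the left map is onto.
\end{proof}

Torsion-freeness follows as before, and the proof of Theorem \ref{intro-surj} is complete.

\subsection{Betti Numbers}

We return to a general quiver and take $\kk=\BQ$. Put $q=t^2$ and $\chi(\ba)=\sum_ia_i^2-\dim R_\ba$. Let $A_\gamma$ be the Kac polynomial, which counts absolutely indecomposable representations of $Q$ of dimension $\gamma$ over finite fields. It is non-zero exactly when $\gamma$ is a positive root.

\begin{theorem}\label{main-betti}
If \eqref{half} holds, then
\[
 P^K_t(\CL(\zeta))=q^{-\chi(\bd)}\sum_{\{\gamma_1,\dots,\gamma_\ell\}}\ \prod_{j=1}^\ell\frac{qA_{\gamma_j}(q^{-1})}{1-q},
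\]
where the sum is over sets of positive roots with $\zeta\cdot\gamma_j=0$ and $\sum_j\gamma_j=\bd$.
\end{theorem}
\begin{proof}
Keep $\theta$ fixed and let the dimension vector $\ba$ vary, writing $\CN_\ba$ for the nilpotent cone. By Lemma \ref{lem-orbit} each $\sH(\CO)$ is even, so the Poincar\'e series of $\sH(\CN_\ba)$ is the sum of those of the $\sH(\CO)$. We have $\dim G_e+m-\dim R=\sum_j\chi(\bb_j)$. With the notation $(q)_\bb=\prod_i\prod_{s=1}^{b_i}(1-q^s)$, this gives
\begin{align*}
 \Phi:=\sum_\ba q^{-\dim R_\ba}P_t(\sH(\CN_\ba))\,u^\ba
 &=\sum_{\bb_1\geq\bb_2\geq\cdots}\ \prod_j\frac{q^{\chi(\bb_j)}u^{\bb_j}}{(q)_{\bb_j-\bb_{j+1}}}\\
 &=\Exp\Big(\sum_\gamma\frac{qA_\gamma(q^{-1})}{1-q}\,u^\gamma\Big).
\end{align*}
Here $\Exp$ is the plethystic exponential, and the last equality is Hua's formula \cite{Hua}.

We now use the cohomological wall-crossing theorem \cite[Theorem B]{DM}. It states that the vanishing cycle cohomology of a Serre subcategory is the tensor product, over all slopes, of that of its semistable parts. We apply it to the tripled quiver, the subcategory where $\xi$ is nilpotent, and the slope $\theta\cdot\ba/|\ba|$. The twist in the tensor product is trivial because this quiver is symmetric. The normalizing shift is $\dim Y-\dim G=2\dim R_\ba$. Thus $\Phi=\prod_s\Phi_s$, where $\Phi_s-1$ involves only monomials of slope $s$, and
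\[
 \Phi_0=\sum_{\theta\cdot\ba=0}q^{-\dim R_\ba}P_t(\sH^\theta(\CN_\ba))\,u^\ba.
\]

A factorization of this kind is unique, by induction on $|\ba|$. So $\Phi_0$ is the plethystic exponential of the terms with $\theta\cdot\gamma=0$. By \eqref{half}, no root contributes twice to its coefficient of $u^\bd$, which is therefore the sum in the statement. Finally, all non-zero orbits are negligible, so $\sH^\theta(\CN_\bd)=\sH^\theta(0)$. By the proof of Lemma \ref{lem-zero}, this has Poincar\'e series $q^{\dim\fg}P_t^K(\CL(\zeta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-betti}]
The roots below $\bd$ are the vectors $(0;\{i\})$, the vectors $(1;S)$, and the vectors $(s;S)$ with $2\leq s<\#S$. A root $\gamma=(s;S)$ is orthogonal to $\zeta$ exactly when $r\zeta_S=s\zeta_{[n]}$, which forces $S\neq\emptyset$. We have $\chi(\gamma)=\#S-s(\#S-s)$. The generic case of Theorem \ref{main-betti} gives
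\[
 qA_\gamma(q^{-1})=q^{\chi(\gamma)}P_t(\CX^s_{\#S}).
\]
Substitute this into Theorem \ref{main-betti}, and multiply by $1-q$ to pass from $K$ to $PK$.
\end{proof}

\begin{example}
For equilateral quadrilaterals in rank $2$, the trivial partition and the three partitions into pairs contribute. The series is $1+4t^2+3t^4/(1-t^2)$.
\end{example}

%==========================================================
\section{Counterexamples}
%==========================================================

\subsection{Fixed Points}

From now on coefficients are rational. Let $H$ be a connected reductive group, and let $Z$ be an invariant locally closed subvariety of a representation $P$. Call $(Z,H)$ \emph{tautological} if $H^\ast(BH)\to H^\ast_H(Z)$ is surjective. In that case $Z$ is connected or empty. The following consequence of the localization theorem will let us apply this test to fixed loci.

\begin{lemma}\label{lem-fixed}
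Let $T\subseteq H$ be a maximal torus. Then $(Z,H)$ is tautological if and only if $(Z,T)$ is. Suppose that this holds, and that a torus $A$ acts linearly on $P$, commuting with $T$ and preserving $Z$. Then $(Z^A,T)$ is tautological.
\end{lemma}
\begin{proof}
The first claim holds because $H^\ast_T(Z)=H^\ast(BT)\otimes_{H^\ast(BH)}H^\ast_H(Z)$, and $H^\ast(BT)$ is free over $H^\ast(BH)$.

For the second, the Leray--Hirsch theorem over $BA$ shows that $(Z,T\times A)$ is tautological. Let $\varepsilon$ be the equivariant Euler class of $P/P^A$. By localization, the cokernel of $H^\ast_{T\times A}(Z)\to H^\ast_{T\times A}(Z^A)$ is $\varepsilon$-torsion. This cokernel is $C\otimes H^\ast(BA)$, where $C$ is the cokernel of $H^\ast(BT)\to H^\ast_T(Z^A)$. The image of $\varepsilon$ in the domain $H^\ast(BA)$ is non-zero. Looking at the terms of lowest degree in $C$, we see that $\varepsilon$ acts injectively on $C\otimes H^\ast(BA)$. Hence $C=0$.
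\end{proof}

For instance, choose a $\BZ$-grading of each $V_i$, given by a cocharacter $\rho$ of $T\subseteq G$. The action $s\cdot v=\rho(s)^{-1}(sv)$ of $\BC^\ast$ preserves $\mu_c^{-1}(0)^{\sst}$. Its fixed points are the \emph{graded} representations, those in which every arrow raises the degree by one.

\subsection{Balanced Hyperpolygons}

We now prove Theorem \ref{intro-fail}, in the following precise form.

\begin{theorem}\label{main-fail}
Let $r\geq7$ and $n\geq12$. Suppose that $\zeta_{[n]}=0$, and that $\zeta_S\neq0$ for every non-empty proper subset $S\subset[n]$. Then $\kappa_\zeta$ is not surjective.
\end{theorem}
\begin{proof}
Suppose that it is surjective. We pass to fixed points twice and arrive at a disconnected variety.

\smallskip
\noindent\emph{Step 1: a grading.} Name the legs, and give them degrees and weights, as follows.
\[
\begin{array}{c|cccccc}
\text{legs}&a_1,\dots,a_{n-11}&f_1,f_2,f_3&o&g_1,g_2,g_3&h_1,h_2,h_3&s\\ \hline
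\text{degree}&0&2&2&4&6&8\\
\theta&7/(n-11)&-2&7&-2&2&-8
\end{array}
\]
The weights have sum zero, and we put $\theta_0=0$. Grade the central space so that its pieces $V^1,V^3,V^5,V^7$ have dimensions $1,3,2,1$. Put the remaining $r-7$ dimensions in degree $100$, where no arrow meets them.

We claim that a graded representation is semistable exactly when the following hold:
\begin{enumerate}
\item[(i)] $a_i\to f_j$ for all $i,j$;
\item[(ii)] $o\to g_j$ for all $j$;
\item[(iii)] $h_j\to s$ for all $j$;
\item[(iv)] $g_i\to h_j$ for some $i,j$;
\item[(v)] $a_1\to o$, or $f_i\to g_j$ for some $i,j$.
\end{enumerate}

For necessity, we exhibit a closed set of positive weight when a condition fails. If (i) fails, then $x_{a_i}=0$ or $y_{f_j}=0$ because $V^1$ is a line, and we take $\{a_i\}$ or the complement of $\{f_j\}$. If (ii) fails at $j$, take $o$, the two other $g$'s, the $h$'s and $s$; the weight is $1$. If (iii) fails, take $\{h_j\}$. If (iv) fails, take all legs of degree at most $4$; the weight is $2$. If (i) holds and (v) fails, take the $a$'s and the $f$'s; the weight is $1$.

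For sufficiency, we construct a flow along the arrows. By (i) all the $a_i$ have the same targets, so we treat them as a single source $a$ and share its flow equally among them. Send two units along each of $a\to f_j$, $o\to g_j$ and $h_j\to s$. Send two more along a path $o\to g_i\to h_j\to s$ given by (iv). Finally, use (v) to send one unit from $a$ to $o$, either directly or along $a\to f_i\to g_j\leftarrow o$, with the last arrow traversed backwards. The resulting flow is positive on a connected spanning subgraph, and its net outflow at each leg is the weight of that leg. So every non-empty proper closed set has negative weight.

All these inequalities are strict. The claim therefore survives a small perturbation of $\theta$ subject to $\theta_0=\theta_{[n]}=0$, and we may assume that $D(\theta)=D(\zeta)$. Let $Z$ be the variety of graded semistable points with $\mu_c=0$, and let $L\subseteq G$ be the subgroup preserving the grading. By Lemmas \ref{lem-rotate} and \ref{lem-fixed}, $(Z,L)$ is tautological.

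\smallskip
\noindent\emph{Step 2: a normal form.} Identify $V^1$ and $V^7$ with $\BC$, and fix a splitting $V^3=\BC v\oplus V'$. By (i)--(iii), we can use $L$ to arrange that
\[
 x_{a_i}=y_{f_j}=1,\qquad x_o=v,\quad y_{g_j}(v)=1,\quad y_{g_3}(V')=0,\qquad x_{h_j}=y_s=1.
\]
Let $Z'\subseteq Z$ be defined by these conditions. Then $Z=L\times^{L'}Z'$, where
\[
 L'=(\BC^\ast)^3\times GL(V')\times GL(V^5)\times GL_{r-7}.
\]
The three copies of $\BC^\ast$ act by scalars on the groups $(a,V^1,f)$, $(o,\BC v,g)$ and $(h,V^7,s)$. Since $H^\ast_L(Z)=H^\ast_{L'}(Z')$, the pair $(Z',L')$ is tautological.

Put $w_0=y_o\in\BC$. For $j=1,2$ write $x_{f_j}=w_jv+x'_j$, with $x'_j\in V'$. Define $w=(w_0,w_1,w_2)$ and four $2\times2$ matrices
\[
 \BC^2\xrightarrow{P_1}V'\xrightarrow{P_2}\BC^2\xrightarrow{P_3}V^5\xrightarrow{P_4}\BC^2
\]
by $P_1=(x_1',x_2')$, $P_2=(y_{g_1},y_{g_2})|_{V'}$, $P_3=(x_{g_1},x_{g_2})$ and $P_4=(y_{h_1},y_{h_2})$.

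The equations $y_ix_i=0$ hold for degree reasons. The restrictions of $\sum_ix_iy_i=0$ to $V^1$, $\BC v$, $V^5$ and $V'$ are, respectively,
\[
 \sum_jx_{f_j}=-w_0v,\qquad\sum_jx_{g_j}=0,\qquad\sum_jy_{h_j}=0,\qquad P_3P_2=0.
\]
The first three determine $x_{f_3}$, $x_{g_3}$ and $y_{h_3}$. Condition (iv) becomes $P_4P_3\neq0$. For $i,j\leq2$ we have $y_{g_3}x_{f_i}=w_i$ and $y_{g_j}x_{f_i}=w_i+(P_2P_1)_{ji}$, so (v) becomes $(w,P_2P_1)\neq0$. Thus
\[
 Z'=\{(w,P_1,P_2,P_3,P_4):\ P_3P_2=0,\ (w,P_2P_1)\neq0,\ P_4P_3\neq0\},
\]
and $L'$ acts linearly in these coordinates.

\smallskip
\noindent\emph{Step 3: a second torus action.} Choose bases of $V'$ and $V^5$. Let $\lambda\in\BC^\ast$ act on $Z'$ by multiplying $w$ by $\lambda$ and conjugating each $P_j$ by $\mathrm{diag}(1,\lambda)$. This commutes with the diagonal torus of $L'$. By Lemma \ref{lem-fixed}, the fixed locus is connected.

At a fixed point, $w=0$ and all the $P_j$ are diagonal. The matrices $P_2$ and $P_3$ are then non-zero with product zero, so exactly one diagonal entry of $P_2$ is non-zero. Its position is a locally constant function on the fixed locus. Both positions occur: take $P_1=P_4=1$, and let $P_2$ and $P_3$ be complementary diagonal projections. This is a contradiction.
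\end{proof}

\subsection{Divisible Dimension Vectors}

When $\bd$ is divisible, the level set can be singular even for a generic parameter in $\bd^\perp$. This is the quiver version of the non-coprime situation considered in \cite{DWWW}. Surjectivity can fail here too.

\begin{proposition}
For the Kronecker quiver with $11$ arrows and $\bd=(7,7)$, the Kirwan map is not surjective at any $\zeta\neq0$ with $\zeta\cdot\bd=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-rotate} we may take $\theta=(1,-1)$. Split the first space into planes $u_1,u_2$ and lines $a_1,a_2,a_3$. Split the second into planes $v_1,v_2$ and lines $b_1,b_2,b_3$. Label the eleven arrows by the pairs
\[
 u_iv_i,\quad u_ib_j\quad(i\leq2,\ j\leq3),\qquad a_1b_1,\quad a_2b_1,\quad a_3b_2.
\]
Let $(\BC^\ast)^{10}$ act by scaling the ten summands. Let it also rescale each arrow, and its opposite inversely, so that the block named by its label is fixed. This action preserves $\mu_c^{-1}(0)^{\sst}$, and at a fixed point only the labelled blocks and their opposites survive.

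Now grade the summands as follows, writing $u_i^k$ and $v_i^k$ for the lines of degree $k$.
\[
\begin{array}{c|ccccccc}
&a_1,a_2&b_1&a_3&u_i&b_2&v_i&b_3\\ \hline
\text{degrees}&0&1&2&2,\,4&3&3,\,5&5
\end{array}
\]
By Lemma \ref{lem-fixed}, it suffices to show that the locus fixed by both actions is disconnected. The maximal destabilizing subrepresentation is unique, so the semistability of a fixed point can be tested on sums of these fourteen lines.

Let $x_i$ and $y_i$ be the maps $u_i^2\to b_2$ and $b_2\to u_i^4$. Semistability forces $u_i^4\to v_i^5$ to be non-zero. The moment map equation at $v_i$ then kills $v_i^3\to u_i^4$, and the equation at $u_i$ becomes $y_ix_i=0$. If $x_1=x_2=0$, then $a_1,a_2,b_1$ and the lines $u_i^2,v_i^3$ span a subrepresentation of weight $1$. If $y_1=y_2=0$, we obtain another by adding $a_3$ and $b_2$. So exactly one of $x_1,x_2$ is non-zero.

Both cases occur. Let the non-zero maps be $u_i^2\to v_i^3$, $u_i^4\to v_i^5$, the three maps leaving the $a_j$, and the path $b_1\to u_1^2\to b_2\to u_2^4\to b_3$. The moment map equations hold. One unit of flow along each of these maps has net outflow $\theta$ at every line, so the point is semistable. Exchanging $(u_1,v_1)$ with $(u_2,v_2)$ gives the other case.
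\end{proof}

%==========================================================
\end{document}
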